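\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoreme}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hr}{\mathbf{H}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\BMS}{m_{\mathrm{BMS}}}
\newcommand{\BR}{m_{\mathrm{BR}}}
\newcommand{\tBMS}{\tilde m_{\mathrm{BMS}}}
\newcommand{\tBR}{\tilde m_{\mathrm{BR}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of recurrence in the critical case of the Mohammadi-Oh dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

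\begin{abstract}
Dufloux proved that the Burger-Roblin measure of a convex-cocompact Zariski-dense subgroup $\Gamma$ of $\SO^o(1,n+1)$ is recurrent along every $m$-plane of the horospheric group when $\delta_\Gamma=n-m$ and $1\le m\le n-1$. We deduce this theorem directly from the ergodicity of the frame flow and the differentiation theorem for measures. The proof needs no projection theorem, rectifiability or dimension theory, and it also applies to geometrically finite manifolds with cusps.
\end{abstract}

\section{Introduction}

\subsection{Notations}

Let $n\ge2$, and let $G=\SO^o(1,n+1)$ act on the hyperbolic space $\Hr^{n+1}$. Choose an Iwasawa decomposition $G=KAN$. Let $o$ be the point fixed by $K$ and $M$ the centralizer of $A$ in $K$, so that $T^1\Hr^{n+1}=G/M$. Right multiplication by $A=\{a_t\}$ is the frame flow, and $N$ is taken to be its unstable group. We regard $N$ as the Euclidean space $\R^n$ and write it additively. Then $M$ acts on $N$ by conjugation as $\SO(n)$, and
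\[ a_{-t}\,h\,a_t=e^t h \qquad (h\in N). \]
An \emph{$m$-plane} is an $m$-dimensional linear subspace of $N$. The forward and backward endpoints of the geodesic $t\mapsto ga_to$ are written $g^+$ and $g^-$, and $b_\xi(y,z)=\lim_{w\to\xi}\big(d(y,w)-d(z,w)\big)$ is the Busemann function.

Let $\Gamma<G$ be discrete and non-elementary, with growth exponent $\delta=\delta_\Gamma$, and put $X=\Gamma\backslash G$. A Patterson-Sullivan density $(\mu_y)_{y\in\Hr^{n+1}}$ is a family of finite measures, whose support is the limit set of $\Gamma$, such that
\[ \gamma_*\mu_y=\mu_{\gamma y}\quad(\gamma\in\Gamma),\qquad
   \dd\mu_y(\xi)=e^{\delta b_\xi(z,y)}\dd\mu_z(\xi). \]
The visual probability measures $(\nu_y)$ on $\partial\Hr^{n+1}$ obey the same rules, with $G$ and $n$ in place of $\Gamma$ and $\delta$. In the coordinates $(\xi,\eta,s)=(g^-,g^+,b_{g^-}(go,o))$ on $G/M$, the Bowen-Margulis-Sullivan (BMS) and Burger-Roblin (BR) measures are
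\begin{equation}\label{eq.def}
\begin{aligned}
\dd\tBMS&=e^{\delta b_\eta(o,go)}\dd\mu_o(\eta)\; e^{-\delta s}\dd\mu_o(\xi)\dd s,\\
\dd\tBR&=e^{n b_\eta(o,go)}\dd\nu_o(\eta)\; e^{-\delta s}\dd\mu_o(\xi)\dd s;
\end{aligned}
\end{equation}
see \cite{Sullivan,Roblin}. We use the same symbols for their $M$-invariant lifts to $G$. These are left $\Gamma$-invariant, so restricting them to any Borel fundamental domain gives Radon measures $\BMS$ and $\BR$ on $X$. The measure $\BMS$ is invariant under $M$ and $A$.

From now on we suppose that
\begin{center}\bf $\Gamma$ is Zariski-dense and virtually torsion-free, and $\BMS$ is finite.\end{center}
Every Zariski-dense convex-cocompact group qualifies: its BMS measure has compact support, and it is finitely generated, hence virtually torsion-free by Selberg's lemma.

We rely on the following two results.

\begin{theorem}[Winter, \cite{Winter}, Theorem 1.1]\label{thm.winter}
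The frame flow is mixing on $(X,\BMS)$. In particular $a_1$ acts ergodically.
\end{theorem}

Winter assumes that $\Gamma$ is torsion-free. Our case follows by applying his theorem to a torsion-free subgroup of finite index, since mixing passes to factors.

\begin{theorem}[Differentiation of measures, \cite{Mattila}, Theorem 2.12]\label{thm.diff}
If $\theta$ is a Radon measure on $\R^d$, then for $\theta$-almost every $z$ the ratio $r^d/\theta(B(z,r))$ has a finite limit as $r\to0$.
\end{theorem}

Here and below, $B(z,r)$ is a closed ball.

\subsection{Background}

Let $U$ be an $m$-plane, $1\le m\le n-1$. The dynamics of $U$ on $(X,\BR)$ depends on how $\delta$ compares with the codimension $n-m$. If $\delta>n-m$, the action is ergodic. This is due to Mohammadi and Oh \cite{MO} for convex-cocompact $3$-manifolds, and to Maucourant and Schapira \cite{MS} in general. If $\delta<n-m$, almost every orbit diverges \cite{MS}. Our subject is the remaining case, which Dufloux \cite{Dufloux} treated for convex-cocompact groups.

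\begin{maintheorem}
Let $\Gamma$ be convex-cocompact and Zariski-dense, or more generally let it satisfy the hypotheses displayed above. Suppose that $\delta=n-m$ for an integer $m$ with $1\le m\le n-1$. Then $\BR$ is recurrent under every $m$-plane $U$. More precisely, for every Borel set $E\subset X$,
\[ \int_U\one_E(xu)\dd u=\infty\qquad\text{for $\BR$-almost every $x\in E$.} \]
\end{maintheorem}

Exhausting $X$ by compact sets gives the form of the conclusion found in \cite{Dufloux}: almost every $U$-orbit spends infinite time in some compact set. We do not address ergodicity.

As in \cite{Dufloux}, the goal is to show that a strip around $U$ has infinite mass for the conditional measures of $\BMS$ along $N$. Dufloux shows that these measures are purely unrectifiable, and infers from the Besicovitch-Federer theorem that their projections to $N/U$ are singular. He then shows that if strips had finite mass, the projections would be Haar measures. That step uses the dimension formula of \cite{DuflouxProj}, which rests on Marstrand's theorem, and a rigidity theorem for fractal distributions of full dimension \cite{Hochman}, which goes back to \cite{LY}.

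We replace all of this with two observations on the mass $F(x)$ of the unit strip at $x$. For this we keep the canonical normalization of the conditional measures, whereas \cite{Dufloux} works up to scalars.
\begin{itemize}
\item \emph{$F$ is almost everywhere constant.} Because $\delta=\dim N/U$, the number $F(xa_t)$ is exactly the density ratio of the projected measure at scale $e^{-t}$, so it converges. A function that converges along the orbits of an ergodic system is constant.
\item \emph{$F$ has infinite integral.} After averaging over rotations, all scales contribute at least the same positive amount.
\end{itemize}
The constant is therefore $\infty$.

Several ingredients are borrowed. The use of strips, the idea that a full-dimensional projection must be homogeneous, and the passage from $\BMS$ to $\BR$ through an $N$-invariant set come from \cite{Dufloux}. Averaging over $M$ is how Maucourant and Schapira handle $\delta<n-m$, and they comment on the case of equality in \cite[Remark 4.9 of the arXiv version]{MS}; we claim no novelty for the second observation. Reading density ratios along a scaling flow goes back to Bedford and Fisher \cite{BF}, and combining differentiation with self-similarity is a familiar device, see for instance \cite[Proposition 3.1]{PSS}. The last step of the proof is Hopf's classical argument for conservativity. What we add is the first observation, which turns an infinite mean into an almost sure statement.

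\section{Proof of the main theorem}

\subsection{Preliminary setup}

This subsection recalls the usual product structure of the two measures (compare \cite{Roblin}). For $g\in G$, the map $h\mapsto(gh)^+$ is a homeomorphism from $N$ onto $\partial\Hr^{n+1}\setminus\{g^-\}$. Use it to define a Radon measure $\sigma_g$ on $N$ by
\[ \dd\sigma_g(h)=e^{\delta b_{(gh)^+}(o,\,gho)}\dd\mu_o\big((gh)^+\big). \]
The two rules satisfied by $(\mu_y)$ give $\sigma_{\gamma g}=\sigma_g$ for $\gamma\in\Gamma$. Thus $\sigma_x$ is defined for every $x\in X$, and $x\mapsto\sigma_x(E)$ is Borel for each Borel set $E\subset N$. Since the limit set is infinite,
\begin{equation}\label{eq.pos}
\sigma_x(N\setminus\{0\})>0\qquad\text{for every }x\in X.
\end{equation}

\begin{lemma}\label{lem.setup}
\begin{enumerate}
\item For $x\in X$, $h\in N$, $t\in\R$, $k\in M$ and Borel $E\subset N$,
\begin{gather*}
\sigma_{xh}(E)=\sigma_x(h+E),\qquad \sigma_{xa_t}(E)=e^{\delta t}\sigma_x(e^{-t}E),\\
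\sigma_{xk}(E)=\sigma_x(kEk^{-1}).
\end{gather*}
\item There are a Radon measure $\tau$ on $KA$ and a Haar measure $\mathrm{d}h$ on $N$ such that, for every Borel function $f\ge0$ on $G$,
\begin{align*}
\int_G f\dd\tBMS&=\int_{KA}\int_N f(ph)\dd\sigma_p(h)\dd\tau(p),\\
\int_G f\dd\tBR&=\int_{KA}\int_N f(ph)\dd h\dd\tau(p).
\end{align*}
In particular $\BR$ is $N$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The first identity is immediate from the definition. For the others, write $ga_th=g(e^{-t}h)a_t$ and $gkh=g(khk^{-1})k$. Right multiplication by $a_t$ preserves $g^+$ and adds $t$ to $b_{g^+}(o,go)$. Right multiplication by $k$ changes neither.

2. The coordinates $(\xi,s)$ are constant on each coset $pN$, and they parametrize $KA/M$. Let $\tau$ be the $M$-invariant lift to $KA$ of $e^{-\delta s}\dd\mu_o(\xi)\dd s$. For $M$-invariant $f$, the first formula is \eqref{eq.def}. Its right side defines an $M$-invariant measure by part 1, so the formula holds for all $f$. The same argument applies to $\tBR$, with $(\nu_o,n)$ replacing $(\mu_o,\delta)$ in the definition of $\sigma_g$. As $(\nu_y)$ is $G$-equivariant, the resulting measure on $N$ does not depend on $g$. By the first identity of part 1, it is a Haar measure.
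\end{proof}

\subsection{Conditional measure of strips}

Suppose from now on that $\delta=n-m$, and fix an $m$-plane $U$. Set
\[ T_\rho=\{h\in N\ ;\ d(h,U)\le\rho\},\qquad F(x)=\sigma_x(T_1)\in[0,\infty]. \]

\begin{proposition}\label{prop.constant}
There is $c\in[0,\infty]$ such that $F=c$ holds $\BMS$-almost everywhere.
\end{proposition}

\begin{proof}
Let $\pi$ be the orthogonal projection of $N$ onto $U^\perp\simeq\R^\delta$. Fix $x\in X$ and put $\theta=\pi_*\sigma_x$. By Lemma \ref{lem.setup}.1,
\[ F(xha_t)=e^{\delta t}\sigma_x(h+T_{e^{-t}})=\frac{\theta(B(z,r))}{r^\delta},
   \qquad z=\pi(h),\quad r=e^{-t}. \]
As $r\to0$, this ratio converges in $[0,\infty]$ for $\theta$-almost every $z$. Indeed, the points having a neighbourhood of finite $\theta$-measure are covered by countably many open sets of finite measure, and Theorem \ref{thm.diff} applies to the restriction of $\theta$ to each of these sets. At every other point the ratio is identically $\infty$.

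So for every $x$, the sequence $(F(xha_j))_{j\ge0}$ converges for $\sigma_x$-almost every $h$. By Lemma \ref{lem.setup}.2, $F(xa_j)$ converges for $\BMS$-almost every $x$. The limit is $a_1$-invariant, hence almost everywhere equal to a constant $c\in[0,\infty]$ by Theorem \ref{thm.winter}. Since $\BMS$ is finite, the functions $x\mapsto F(xa_j)$ converge to $c$ in distribution. But they all have the same distribution as $F$, so $F=c$ almost everywhere.
\end{proof}

\begin{proposition}\label{prop.mean}
We have $\int_X F\dd\BMS=\infty$.
\end{proposition}

\begin{proof}
Let $|h|\ge1$, and choose $k\in M$ according to the Haar probability measure. Then $k^{-1}hk$ is uniformly distributed on the sphere of radius $|h|$. The plane $U$ meets the unit sphere in a non-empty subsphere of codimension $n-m=\delta$. Hence $k^{-1}hk\in T_1$ with probability at least $\kappa|h|^{-\delta}$, where $\kappa>0$ depends only on $n$ and $m$. Using the $M$-invariance of $\BMS$, Lemma \ref{lem.setup}.1 and Tonelli's theorem, we get
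\[ \int_X F\dd\BMS=\int_X\int_M\sigma_x(kT_1k^{-1})\dd k\dd\BMS(x)\ \ge\ \kappa\sum_{j\ge0}I_j, \]
where
\[ I_j=\int_X\int_{e^j\le|h|<e^{j+1}}|h|^{-\delta}\dd\sigma_x(h)\dd\BMS(x)\qquad(j\in\Z). \]
By Lemma \ref{lem.setup}.1, the inner integral for $(x,j)$ equals the inner integral for $(xa_{-j},0)$. As $\BMS$ is $A$-invariant, all the $I_j$ are equal. They are not all zero, by \eqref{eq.pos}. The sum is therefore infinite.
\end{proof}

\begin{corollary}\label{cor.strip}
For $\BMS$-almost every $x$ we have $\sigma_x(T_1)=\infty$. For $\BR$-almost every $x$ we have $\sigma_x(T_\rho)=\infty$ for some integer $\rho\ge1$.
\end{corollary}

\begin{proof}
Since $\BMS$ is finite, the two propositions force $c=\infty$. Now let $Y$ be the Borel set of those $x$ for which every $\sigma_x(T_\rho)$ is finite. It is $\BMS$-null, and it is $N$-invariant because $h+T_\rho\subset T_{\rho+|h|}$. By \eqref{eq.pos} and the first formula of Lemma \ref{lem.setup}.2, the set $\{p\in KA\ ;\ \Gamma p\in Y\}$ is $\tau$-null. The second formula then gives $\BR(Y)=0$.
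\end{proof}

\begin{remark}
Zariski-density enters only through Theorem \ref{thm.winter}. To see what happens without it, let $\Gamma$ be a cocompact Fuchsian group acting on $\Hr^3$, so that $n=2$ and $m=\delta=1$. For $x$ in the support of $\BMS$, the measure $\sigma_x$ is a fixed multiple of length on a line through the origin. If this line makes an angle $\alpha$ with $U$, then $F(x)$ is proportional to $1/|\sin\alpha|$. This function is $A$-invariant and has infinite integral, but it is finite almost everywhere.
\end{remark}

\subsection{Recurrence of the Burger-Roblin measure}

It remains to bound the mass of a strip by the integral, along a $U$-orbit, of an integrable function. Let $B_\rho=B(0,\rho)\subset N$ and $\varphi_\rho(x)=\sigma_x(B_\rho)$. If $\omega$ is the volume of the unit ball of $U$, then
\begin{equation}\label{eq.orbit}
\int_U\varphi_{\rho+1}(xu)\dd u=\int_N\int_U\one_{B_{\rho+1}}(h-u)\dd u\dd\sigma_x(h)\ \ge\ \omega\,\sigma_x(T_\rho).
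\end{equation}

\begin{lemma}\label{lem.integrable}
For every $\rho>0$, the function $\varphi_\rho$ is $\BR$-integrable.
\end{lemma}

\begin{proof}
Let $D$ be a Borel fundamental domain for $\Gamma$ in $G$. By Lemma \ref{lem.setup} and Tonelli's theorem,
\begin{align*}
\int_X\varphi_\rho\dd\BR
&=\int_{KA}\iint_{|h-h'|\le\rho}\one_D(ph)\dd\sigma_p(h')\dd h\dd\tau(p)\\
&=\int_{B_\rho}\int_G\one_D(gv)\dd\tBMS(g)\dd v,
\end{align*}
where $g=ph'$ and $v=h-h'$. Every right translate of $D$ is again a fundamental domain, so the last expression equals $\mathrm{vol}(B_\rho)\,\BMS(X)$, which is finite.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $E\subset X$ be a Borel set and $R$ a positive integer. It suffices to show that
\[ W=\Big\{x\in E\ ;\ \int_U\one_E(xu)\dd u\le R\Big\} \]
is $\BR$-null. The integral in this definition is constant along $U$-orbits, so every $U$-orbit spends time at most $R$ in $W$. The $U$-invariance of $\BR$ and Lemma \ref{lem.integrable} give, for each integer $\rho\ge1$,
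\begin{align*}
\int_W\int_U\varphi_{\rho+1}(xu)\dd u\dd\BR(x)
&=\int_X\varphi_{\rho+1}(x)\int_U\one_W(xu)\dd u\dd\BR(x)\\
&\le R\int_X\varphi_{\rho+1}\dd\BR<\infty.
\end{align*}
By \eqref{eq.orbit}, for $\BR$-almost every $x\in W$ all the strips $T_\rho$ have finite $\sigma_x$-measure. Corollary \ref{cor.strip} now shows that $\BR(W)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} T. Bedford and A. M. Fisher, \emph{Analogues of the Lebesgue density theorem for fractal sets of reals and integers}, Proc. London Math. Soc. (3) 64 (1992), 95--124.

\bibitem{DuflouxProj} L. Dufloux, \emph{Projections of Patterson-Sullivan measures and the Mohammadi-Oh dichotomy}, arXiv:1605.02100.

\bibitem{Dufloux} L. Dufloux, \emph{The case of equality in the dichotomy of Mohammadi-Oh}, J. Fractal Geom. 6 (2019), 343--366; arXiv:1701.04555.

\bibitem{Hochman} M. Hochman, \emph{Dynamics on fractals and fractal distributions}, arXiv:1008.3731.

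\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms I, II}, Ann. of Math. (2) 122 (1985), 509--574.

\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MS} F. Maucourant and B. Schapira, \emph{On topological and measurable dynamics of unipotent frame flows for hyperbolic manifolds}, Duke Math. J. 168 (2019), 697--747; arXiv:1702.01689.

\bibitem{MO} A. Mohammadi and H. Oh, \emph{Ergodicity of unipotent flows and Kleinian groups}, J. Amer. Math. Soc. 28 (2015), 531--577.

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, in Fractal geometry and stochastics II, Progr. Probab. 46, Birkh\"auser, 2000, 39--65.

\bibitem{Roblin} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

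\bibitem{Sullivan} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem{Winter} D. Winter, \emph{Mixing of frame flow for rank one locally symmetric spaces and measure classification}, Israel J. Math. 210 (2015), 467--507; arXiv:1403.2425.

\end{thebibliography}

\end{document}
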